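\documentclass[11pt]{article}
\usepackage[margin=22mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{qn}[thm]{Question}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\title{Hamiltonicity of random lifts:\\ a characterisation and the failure of the zero--one law}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
An $n$-lift of a graph $H$ is obtained by replacing each vertex with $n$ vertices and each edge with a perfect matching. Linial asked whether, for every fixed $H$, the probability that a random $n$-lift is Hamiltonian tends to either $0$ or $1$. We show that the answer is no, even when $H$ has large minimum degree. We also characterise all graphs for which this probability tends to $1$, in terms of their fractional $2$-factors.
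\end{abstract}

\section{Introduction}

It is NP-complete to decide whether a graph has a Hamilton cycle, that is, a cycle through all of its vertices. In random graphs, however, Hamiltonicity tends to be governed by simple obstructions. Building on work of P\'osa~\cite{Posa}, it was shown in the 1980s that $G(n,p)$ becomes Hamiltonian at the density where its minimum degree becomes two. Robinson and Wormald~\cite{RW} later proved that random $d$-regular graphs are asymptotically almost surely (a.a.s.) Hamiltonian for each fixed $d\ge3$. The bibliography of Frieze~\cite{Fbib} describes these and many other results.

Random lifts, introduced by Amit and Linial~\cite{AL}, are sparse random graphs whose local structure can be prescribed. An \emph{$n$-lift} of a finite simple graph $H$ has a \emph{fibre} $\{v\}\times[n]$ for each vertex $v$, and a perfect matching between the fibres of $u$ and $v$ for each edge $uv$. In the \emph{random lift} $L_n(H)$ these matchings are uniform and independent. Linial and Rozenman~\cite{LR} proved a zero--one law for the existence of a perfect matching in $L_n(H)$, with a criterion based on the fractional matchings of $H$. Linial asked for the analogue for Hamilton cycles (see~\cite{LWW}).

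\begin{qn}\label{q}
Is it true that, for every graph $H$, either almost every lift of $H$ is Hamiltonian or almost none is?
\end{qn}

\noindent As with perfect matchings, the parity of $n$ can matter, so the reader may take $n$ to be even.

Earlier work gave sufficient conditions for Hamiltonicity. Burgin, Chebolu, Cooper and Frieze~\cite{BCCF} treated lifts of large complete and complete bipartite graphs, and Chebolu and Frieze~\cite{CF} treated large complete digraphs. {\L}uczak, Witkowski and Witkowski~\cite{LWW} showed that $L_n(H)$ is a.a.s.\ Hamiltonian if $H$ has minimum degree at least five and contains two edge-disjoint Hamilton cycles with a non-bipartite union. More recently, Dragani\'c, Montgomery, Munh\'a Correia, Pokrovskiy and Sudakov~\cite{DMMPS} proved that every sufficiently strong expander is Hamiltonian. This covers lifts of regular graphs with a large spectral ratio. Brada\v c and Janzer~\cite{BJ} allow much weaker expansion, but need regular graphs of at least polylogarithmic degree. The lifts of a general graph have small, unequal degrees and expand only slightly, so these theorems do not apply to them.

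Our first result answers Question~\ref{q} in the negative.

\begin{thm}\label{thm:counter}
For every $s\ge3$ there are a connected graph $H$ of minimum degree $s$ and a constant $c>0$ such that, for all large $n$,
\[
1/20\le \PP\big(L_n(H)\text{ is Hamiltonian}\big)\le 1-c.
\]
\end{thm}

\noindent Our main result determines exactly when almost every lift is Hamiltonian. It needs the following definition.

\begin{defn}
A \emph{fractional $2$-factor} of $H$ is a function $x:E(H)\to[0,1]$ with $\sum_{e\ni v}x(e)=2$ at every vertex $v$. Suppose that one exists. An edge is \emph{null} if it has weight $0$ in every fractional $2$-factor, \emph{forced} if it has weight $1$ in every one, and \emph{free} otherwise. The \emph{free components} are the components of the graph formed by the free edges. The \emph{demand} $f(v)$ is $2$ minus the number of forced edges at $v$.
\end{defn}

\noindent Call $n$ \emph{admissible} if $n\sum_{v\in K}f(v)$ is even for every free component $K$. All even $n$ are admissible, and for inadmissible $n$ no $n$-lift has a $2$-factor.

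\begin{thm}\label{thm:main}
Let $H$ be a graph and let $n\to\infty$ through admissible values. Then $L_n(H)$ is a.a.s.\ Hamiltonian if and only if both of the following hold.
\begin{itemize}
\item[(a)] $H$ has a fractional $2$-factor, and the edges which are not null form a connected graph.
\item[(b)] One can choose a perfect matching in each free component that is a cycle, so that the chosen edges and the forced edges together form a forest.
\end{itemize}
Otherwise the probability of Hamiltonicity is bounded away from $1$, and it tends to $0$ if no free component is an even cycle.
\end{thm}

\noindent So, apart from parity, the zero--one law can fail only when some free component is an even cycle. We outline the proof in Section~\ref{sec:outline}, after giving some consequences.

\subsection{Applications}

\noindent\textbf{Base graphs with unequal degrees.} Suppose that a connected spanning subgraph of $H$ has a fractional $2$-factor with all weights in $(0,1)$. Then $H$ has no forced edges and a single free component, which has minimum degree at least three. This gives the following.

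\begin{cor}\label{cor:pos}
If a connected spanning subgraph of $H$ has a fractional $2$-factor with all weights in $(0,1)$, then $L_n(H)$ is a.a.s.\ Hamiltonian.
\end{cor}

\noindent For instance, put weight $1/2$ on two edge-disjoint Hamilton cycles. This shows that the other two hypotheses in~\cite{LWW} are not needed.

\medskip
\noindent\textbf{Hamiltonian base graphs.} If $H$ is Hamiltonian, then (a) holds and every $n$ is admissible. If some free component is not a cycle, then the matchings induced by a Hamilton cycle satisfy (b). If there is no such component, every choice of matchings yields a $2$-factor of $H$, so (b) fails.

\begin{cor}
The random lifts of a Hamiltonian graph are a.a.s.\ Hamiltonian if and only if some free component is not a cycle.
\end{cor}

\noindent\textbf{Digraphs.} Given a digraph, replace each vertex $v$ by a path $v^-v^0v^+$ and each arc $uv$ by the edge $u^+v^-$. This preserves the probability that a random lift is Hamiltonian. If all in- and out-degrees equal $d\ge2$, then the paths are forced and the free edges form a $d$-regular bipartite graph. We obtain the following extension of~\cite{CF}.

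\begin{cor}
The random lifts of a connected $d$-regular digraph with $d\ge 2$ are a.a.s.\ Hamiltonian if and only if $d\ge3$.
\end{cor}

\section{Preliminaries}

\subsection{Notation}

Vertices and edges of a lift lie \emph{above} those of the base graph. A vertex above $v$ has one \emph{half-edge} for each edge at $v$, and a lift is a pairing of these half-edges. Let $y_1y_2$ and $z_1z_2$ lie above the same edge, with $y_1,z_1$ in the same fibre. To \emph{switch} them is to replace them by $y_1z_2$ and $z_1y_2$.

Functions on the base graph are also regarded as functions on the lift. An \emph{$f$-factor} is a subgraph in which each vertex $v$ has degree $f(v)$. We identify it with its set of half-edges. A \emph{local factor} on a vertex set $W$ is a set of edges meeting $W$ which covers each $v\in W$ exactly $f(v)$ times. We write $\partial U$ for the set of edges leaving $U$. Distances between edges or subgraphs are distances between their vertex sets. We omit rounding where it is unimportant.

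\subsection{Proof outline}\label{sec:outline}

Our argument has parallels with that of~\cite{DMMPS}. There, a Hamilton cycle is assembled from a linear forest with prescribed endpoints and a \emph{linking structure}, which can join these endpoints in any required way. The forest is found by rotating linear forests rather than single paths.

In our setting, the forced edges and the free cycles supply the linear forest. The lifts of the other free components play the part of the linking structure.

\begin{defn}
Let $K$ be a graph and $f:V(K)\to\{1,2\}$. The pair $(K,f)$ is \emph{flexible} if no component of $K$ is a cycle and there is $x:E(K)\to(0,1)$ with $\sum_{e\ni v}x(e)=f(v)$ for all $v$. The \emph{ports} of an $n$-lift of $K$ are its vertices with $f=1$.

Let $\Lambda$ be a partition of the ports into pairs. Join two components of $K$ if at least $n/\log n$ pairs of $\Lambda$ have one port above each. We call $\Lambda$ \emph{connecting} if the resulting graph on the components is connected.
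\end{defn}

\begin{thm}\label{thm:link}
Let $(K,f)$ be flexible, and suppose that $n\sum_{v\in K'}f(v)$ is even for every component $K'$ of $K$. Let $\Lambda$ be connecting. Then, with probability $1-o(1)$ uniformly in $\Lambda$, the lift $L_n(K)$ has an $f$-factor $F$ such that $F\cup\Lambda$ is a single cycle.
\end{thm}

\noindent Here the pairs of $\Lambda$ are treated as extra edges. Like Cooper and Frieze~\cite{CooF}, we find a $2$-factor, remove its short cycles, and then merge the rest.

We first show, in Section~\ref{sec:factors}, that an $f$-factor can be prescribed in many well-separated places. A factor chosen after seeing the whole lift may leave no randomness to work with. In Section~\ref{sec:expose} we therefore choose one which must contain a sparse random set of edges. Its edges can then be exposed one by one, almost as if they were uniformly random.

In Section~\ref{sec:rot} we open each short cycle into a path and rotate its two ends separately. With degrees this small, P\'osa rotations need not branch at all. Following~\cite{DMMPS}, we allow the broken edge to lie on either side of the pivot, and this restores the branching.

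Finally, the linking structure in~\cite{DMMPS} is built from a sorting network, following~\cite{HMMP}. In Section~\ref{sec:link} we use a switching argument instead, in the spirit of the edge-deletion argument of Fenner and Frieze~\cite{FF}. If the least possible number of cycles were often larger than one, then forbidding two random half-edges would often increase it. This cannot happen many times over.

\subsection{Expansion and short cycles}

Until the end of Section~\ref{sec:link}, let $K,f,x,\Lambda$ be as in Theorem~\ref{thm:link} and let $G=L_n(K)$. Implicit constants depend only on $K$, $f$ and $x$. Fix $\alpha>0$ with $\alpha\le x\le1-\alpha$.

Since $x<1$, every vertex $v$ has degree at least $f(v)+1$. Since no component of $K$ is a cycle,
\begin{equation}\label{eq:branch}
\text{any $|V(K)|+1$ consecutive vertices of a non-backtracking walk include one of degree at least $3$.}
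\end{equation}

A fixed graph with $v$ vertices and $e$ edges has $O(n^{v-e})$ copies in a random lift in expectation. So a.a.s.\ no connected subgraph of $G$ of bounded size contains two cycles. Contracting the pairs of $\Lambda$, the same count shows that $G\cup\Lambda$ has $O(1)$ cycles of any fixed length in expectation. This includes cycles of length two.

We use two published results.

\begin{thm}[Bordenave and Collins~\cite{BC}]\label{thm:BC}
Let $K'$ be a connected graph whose universal covering tree has spectral radius $\rho$. A.a.s.\ all eigenvalues of $L_n(K')$, other than those inherited from $K'$, have absolute value at most $\rho+o(1)$.
\end{thm}

\begin{thm}[Edmonds and Johnson, see {\cite[Chapter 33]{Sch}}]\label{thm:EJ}
Let $g$ be an integer function on the vertices of a graph. Let $y$ be a $[0,1]$-valued function on its edges with $\sum_{e\ni v}y(e)=g(v)$ for all $v$. Then $y$ is a convex combination of $g$-factors if
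\begin{equation}\label{eq:blossom}
\sum_{e\in\partial U\setminus J}y(e)+\sum_{e\in J}(1-y(e))\ge1
\end{equation}
for all vertex sets $U$ and all $J\subseteq\partial U$ such that $|J|+\sum_{v\in U}g(v)$ is odd.
\end{thm}

\noindent A graph is \emph{$\gamma$-expanding} if $|\partial U|\ge\gamma|U|$ whenever $U$ contains at most half of its vertices.

\begin{lem}\label{lem:exp}
There is $\gamma>0$ such that the following holds a.a.s.\ for each component $K'$ of $K$. The lift of $K'$ is $\gamma$-expanding, and so is the bipartite double cover of this lift if $K'$ is not bipartite.
\end{lem}

\begin{proof}
Let $\lambda$ be the largest eigenvalue of $K'$, with positive eigenvector $\psi$. On any cover of $K'$, give the edges above $uv$ weight $\psi(u)\psi(v)$. The transition operator of the weighted random walk is conjugate to the adjacency operator divided by $\lambda$.

By \eqref{eq:branch}, the universal cover has a positive isoperimetric constant. Hence $\rho<\lambda$, by Cheeger's inequality for infinite networks~\cite[Chapter 6]{LP}. By Theorem~\ref{thm:BC}, the second eigenvalue of the lift is a.a.s.\ bounded away from $\lambda$. If $K'$ is not bipartite, the least eigenvalue is also bounded away from $-\lambda$, so the double cover has a spectral gap too. As the weights lie between positive constants, Cheeger's inequality for finite graphs gives the result.
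\end{proof}

\section{Factors with prescribed parts}\label{sec:factors}

In this section we show that well-separated local factors can be extended simultaneously. It will be important that the separation needed does not depend on their size.

\begin{lem}\label{lem:extend}
There is a constant $R$ such that, for every fixed $k$, a.a.s.\ $G$ has the following property. Let $\mathcal W$ be a family of connected vertex sets of size at most $k$. Suppose that they are at distance more than $R$ from each other and from all cycles of length at most $k+R$. Given a local factor on each $W\in\mathcal W$, there is an $f$-factor of $G$ which agrees with each of them on the edges meeting $W$.
\end{lem}

\begin{proof}
We may assume that $K$ is connected. We choose constants $r_0$, $L$ and $R\ge L$ in this order, independently of $k$.

Add to $\mathcal W$ the vertex set of each cycle $Z$ of length at most $L$. A.a.s.\ these cycles are induced and are far from all other cycles of length at most $k+R$. Each has a local factor, as follows. If $Z$ is even, take a perfect matching of $Z$. If $Z$ is odd, use \eqref{eq:branch} to find $v\in Z$ of degree at least three. Take alternate edges of $Z$ so that $v$ is covered twice if $f(v)=2$ and not at all if $f(v)=1$, and the other vertices are covered once. In both cases the remaining demands can be met by edges leaving $Z$.

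Now the balls of radius $R/3+1$ around the sets in $\mathcal W$ are disjoint. Each consists of its set $W$ with trees attached. We construct a fractional solution $y$ and then round it.

\medskip\noindent\emph{Spreading the changes.} Set $y=x$, and then change $y$ to $0$ or $1$ on the edges meeting each $W$, according to its local factor. Treat the vertices $v$ at distance $1,2,\dots,R/3$ from $W$ in turn. Let $e$ be the edge from $v$ towards $W$, and let $\Delta=y(e)-x(e)$.

If $\Delta\ge0$, decrease $y$ on the other edges $g$ at $v$ by a total of $\Delta$, in proportion to $x(g)$. If $\Delta<0$, increase it by a total of $|\Delta|$, in proportion to $1-x(g)$. The values stay in $[0,1]$, because
\[
\sum_g x(g)=f(v)-x(e)\ge1-x(e)\qquad\text{and}\qquad \sum_g(1-x(g))=\deg v-1-f(v)+x(e)\ge x(e).
\]

Each $g$ changes by at most $|\Delta|$, and by at most $(1-\alpha/\deg v)|\Delta|$ if $\deg v\ge3$. By \eqref{eq:branch}, the changes decay exponentially with the distance from $W$. Choose $r_0$ so that $|y-x|\le\alpha/4$ on the graph $G^-$ obtained by deleting all vertices within distance $r_0$ of a set in $\mathcal W$. The errors $f(v)-\sum_{e\ni v}y(e)$ vanish outside $G^-$. Their absolute values are at most some $\varepsilon$, which tends to $0$ as $R$ grows.

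\medskip\noindent\emph{Removing the errors.} Let $U$ contain at most half of the vertices of $G^-$. Each edge from a deleted vertex to $U$ can be continued, away from the relevant $W$, to a path with $R/3-r_0$ vertices in $G^-$. These paths are disjoint. Each either lies in $U$ or contains an edge of $\partial_{G^-}U$. Therefore
\[
\gamma|U|\le|\partial_GU|\le2|\partial_{G^-}U|+\frac{|U|}{R/3-r_0},
\]
and $G^-$ is $(\gamma/4)$-expanding if $R$ is large. The same argument applies to its double cover when $K$ is not bipartite.

Consider $G^-$ if $K$ is bipartite, and its double cover otherwise. In either case the errors have equal sums on the two sides. In the bipartite case this is because $x$ shows that $f$ has equal sums on the two sides. By the max-flow min-cut theorem, the errors can be cancelled by changing each edge by at most $4\varepsilon/\gamma$. In the double cover, we average the changes on the two copies of each edge. For large $R$ we obtain $y$ meeting all demands exactly, with $\alpha/2\le y\le1-\alpha/2$ on $G^-$.

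\medskip\noindent\emph{Rounding.} Let $G_1=G-\bigcup\mathcal W$, and let $g$ be the demand which remains after the local factors are taken. The total of $g$ is even. We check \eqref{eq:blossom} in $G_1$.

Replacing $U$ by its complement, we may assume that it contains at most half of $G^-$. Passing to a component of $G_1[U]$ for which the parity condition holds, we may also assume that $U$ is connected.

Suppose that $U$ induces a tree. Then the degree equations at $U$ form a totally unimodular system. So $y$, on the edges meeting $U$, is an average of $0/1$ solutions, and each of these satisfies \eqref{eq:blossom} by parity.

Otherwise $U$ contains a cycle, so $|U|>L$. The components of $G_1-V(G^-)$ are trees whose size is bounded in terms of $r_0$. As $U$ is connected, it has at least $|U|/C$ vertices in $G^-$, where $C$ depends only on $r_0$ and $K$. The left side of \eqref{eq:blossom} is then at least $\alpha\gamma L/(8C)$, which is at least $1$ for large $L$.

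By Theorem~\ref{thm:EJ}, $G_1$ has a $g$-factor. Together with the local factors, this gives the required $f$-factor.
\end{proof}

\section{A factor that can be exposed edge by edge}\label{sec:expose}

The aim of this section is to choose a factor whose edges remain nearly uniformly distributed. Set
\[
\delta=\frac1{20},\quad \eta=\frac{\delta}{100|E(K)|},\quad \ell=n^{1-\delta},\quad n_0=\frac{n}{\log^2n},\quad p=n^{-\eta},\quad \kappa=n^{3\eta},\quad S=2\lceil n^{6\delta}\rceil .
\]
Let $q_1,\dots,q_S$ be independent uniformly random half-edges, and let $Q$ be the set of them. An edge is \emph{forbidden} if it contains a half-edge of $Q$.

Let $F$ be an $f$-factor. Two of its half-edges are \emph{mates} if they are at the same vertex, or at two ports paired by $\Lambda$. The cycles of $F\cup\Lambda$ are traced by alternately following edges of $F$ and passing to mates. The \emph{length} of such a cycle is its number of $F$-edges. The cycle is \emph{short} if its length is less than $\ell$, and \emph{long} otherwise.

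For distinct $e,e'\in E(K)$, a \emph{passage} between $e$ and $e'$ is a pair of mates, one above each. We call $e$ and $e'$ \emph{linked} in either of two cases:
\begin{itemize}
\item they share a vertex with $f=2$;
\item they have ends $v$ and $v'$, possibly equal, whose fibres are joined by at least $n/(|V(K)|^2\log n)$ pairs of $\Lambda$.
\end{itemize}
Every vertex $v$ with $f(v)=1$ has such a partner $v'$. So any two edges at a common vertex are joined by a chain of links. As $\Lambda$ is connecting,
\begin{equation}\label{eq:linked}
\text{any two edges of $K$ are joined by a chain of links.}
\end{equation}

We call $F$ \emph{rich} if the following hold.
\begin{itemize}
\item[(R1)] For every non-backtracking walk $uvwt$ in $K$, there are at least $n_0$ edges $yz\notin F$ above $vw$ such that $F$ contains the edge at $y$ above $uv$ and the edge at $z$ above $wt$.
\item[(R2)] There are at least $n_0$ passages between any two linked edges.
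\end{itemize}
By (R1), a rich factor has at least $n_0$ edges above each edge of $K$.

\subsection{Choosing the factor}

Take $R$ from Lemma~\ref{lem:extend}, and set $k_1=\lceil1/\eta\rceil$ and $k=k_1(R+2)$. \emph{Mark} each edge of $G$ independently with probability $p$, and let $M$ be the set of marked edges.

Join two marked edges if they are at distance at most $2k$, and call the resulting components \emph{clusters}. A cluster is \emph{active} if the set of vertices within distance $k$ of it has a local factor which contains the cluster and no forbidden edge.

Fix an order on the sets of half-edges. Let $F(G,M)$ be the first rich $f$-factor which contains all active clusters and no forbidden edge, if there is one.

\begin{lem}\label{lem:exists}
A.a.s.\ $F(G,M)$ exists.
\end{lem}

\begin{proof}
Call the marked and the forbidden edges \emph{seeds}. A.a.s.\ there are $O(pn)$ seeds, and the following hold.
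\begin{itemize}
\item No connected set of at most $2k$ vertices contains more than $k_1$ seeds.
\item No connected set of at most $k$ vertices contains two forbidden edges.
\item No seed is within distance $k+R$ of a cycle of length at most $k+R$.
\end{itemize}
Indeed, the expected numbers of violations are $O(np^{k_1+1})$, $O(S^2/n)$ and $O(p)$.

Start with the vertex sets of the forbidden edges and of the edges in active clusters. While two sets are at distance at most $R$, merge them together with a shortest path between them. A set made from $j$ seeds has at most $j(R+2)$ vertices. The first set made from more than $k_1$ seeds would therefore have at most $2k$ vertices, which is impossible. So all final sets have at most $k$ vertices.

If a final set contains an edge of an active cluster, then all its marked edges are in that cluster, and it lies within distance $k$ of the cluster. It inherits a local factor containing these edges and no forbidden edge. Any other final set is a single forbidden edge. It has a local factor avoiding this edge, since $\deg v\ge f(v)+1$.

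To ensure richness we add $O(n_0)$ further sets.
\begin{itemize}
\item For (R1), use the two ends of an edge above $vw$.
\item For (R2), use a vertex with $f=2$, or the two ports of a pair in $\Lambda$ as separate sets.
\end{itemize}
The required local factors exist, again since $\deg v\ge f(v)+1$. Each choice is made from $\Omega(n/\log n)$ disjoint candidates. A.a.s.\ only $O(pn+n_0)$ of them are within distance $R$ of an earlier set or of a cycle of length at most $k+R$ in $G\cup\Lambda$. Avoiding the latter also keeps the two ports of a chosen pair at distance more than $R$. So the sets can be chosen greedily, and Lemma~\ref{lem:extend} applies.
\end{proof}

\subsection{Switching and exposing edges}

Fix $Q$. For a lift $G$ and a set $\Phi$ of half-edges, let $w(G,\Phi)$ be the probability, over the choice of $M$, that $F(G,M)=\Phi$. The marks were introduced for the sake of the next lemma.

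\begin{lem}\label{lem:switch}
Let $G'$ be obtained from $G$ by switching two edges $e_1,e_2$ whose half-edges lie in $\Phi$. Then $w(G',\Phi)\ge \frac{p^2}{2}\,w(G,\Phi)$.
\end{lem}

\begin{proof}
Suppose that $F(G,M)=\Phi$. Unmark all inactive clusters within distance $2k$ of $e_1$ or $e_2$, and then mark $e_1$ and $e_2$. Call the result $M^+$. Let $M'$ be the corresponding set in $G'$, in which the two new edges are marked.

Clusters of $M$ at distance more than $2k$ from $e_1$ and $e_2$ remain clusters in $G'$. They have the same surroundings, and so the same status. All other edges of $M'$ belong to $\Phi$. The clusters which they form are therefore active, as $\Phi$ provides a local factor. Thus the active edges of $(G',M')$ are those of $(G,M)$ other than $e_1$ and $e_2$, together with the two new edges.

Consider any candidate for $F(G',M')$. It contains the four half-edges of $e_1$ and $e_2$, so it is also an $f$-factor of $G$. It has the same complementary edges in both graphs, so it is also a candidate for $F(G,M)$. The set $\Phi$ is itself a candidate for $F(G',M')$. Hence $F(G',M')=\Phi$.

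We can recover $M$ from $M^+$ once we know which of $e_1,e_2$ were marked, and the set $X$ of other edges which were unmarked. Every edge of $X$ is joined to $e_1$ or $e_2$ by a chain of edges of $X$, with steps of distance at most $2k$. As the degrees are bounded, there are at most $B^j$ such sets of size $j$, for some constant $B$. So the sets $M$ which lead to a given $M^+$ have total probability at most
\[
\PP(M^+)\,p^{-2}\sum_{j\ge0}\Big(\frac{Bp}{1-p}\Big)^j\le 2p^{-2}\,\PP(M').
\]
Summing over $M^+$ proves the lemma.
\end{proof}

Now write $F=F(G,M)$, and let $N$ be the set of edges of $G$ outside $F$. Condition on $Q$, on the half-edge set $\Phi$ of $F$, and on $N$. What remains random is the pairing of $\Phi$, and the probability of a pairing is proportional to $w(G,\Phi)$. To \emph{expose} a half-edge is to reveal its partner.

\begin{lem}\label{lem:expose}
Suppose that we condition further on at most $n_0/2$ edges of $F$, and possibly also on the event that every short cycle is among a given list of cycles formed by these edges. Let $h\in\Phi$ be unexposed. Let $T$ be a set of unexposed half-edges of $\Phi$ at the opposite end of the same edge of $K$. Then the probability that $h$ is paired into $T$ is at most $\kappa|T|/n$. If $|T|\ge5\ell$, it is at least $|T|/(\kappa n)$.
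\end{lem}

\begin{proof}
Switching two edges on different cycles merges the cycles. Switching two edges on the same cycle creates no short cycle if both arcs between them have length at least $\ell$. So, in any pairing consistent with the conditioning, the edge containing $h$ can be switched with all but at most $2\ell$ of the other unexposed edges above the same edge of $K$, without violating the conditioning.

A pairing in which $h$ is paired with a given $h'$ therefore admits at least $n_0/3$ switches. The original pairing can be recovered from the result. By Lemma~\ref{lem:switch}, $h$ is paired with $h'$ with probability at most $6/(p^2n_0)\le\kappa/n$.

Now let $|T|\ge5\ell$, and let $\pi$ be the probability that $h$ is paired into $T$. If this does not happen, then at least $|T|/2$ switches make it happen. Each resulting pairing arises in at most $n$ ways. Hence $(1-\pi)p^2|T|/4\le n\pi$, which gives $\pi\ge|T|/(\kappa n)$.
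\end{proof}

\section{Rotations and short cycles}\label{sec:rot}

Call an $f$-factor \emph{sound} if its union with $\Lambda$ has no short cycle, and it has at least $n_0/2$ passages between any two linked edges. In this section we prove the following.

\begin{lem}\label{lem:sound}
A.a.s.\ $G$ has a sound $f$-factor with no forbidden edge.
\end{lem}

We start from $F=F(G,M)$. Throughout this section, distances are measured in $N\cup\Lambda$. Call a vertex \emph{bad} if its ball of radius $6$ contains a cycle or a forbidden edge. The expected number of such vertices is $O(S)$, even in $G\cup\Lambda$. So we may condition on $Q$, $\Phi$ and $N$, and assume that at most $\sqrt n$ vertices are bad.

\subsection{Opening the short cycles}

A vertex $y$ on a short cycle is \emph{good} if it is not bad, and no vertex within distance $6$ of it lies on a short cycle, apart from $y$ and its partner in $\Lambda$.

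\begin{claim}\label{cl:roots}
A.a.s.\ there are at most $\kappa^2$ short cycles, and each has an $F$-edge with both ends good.
\end{claim}

\begin{proof}
Fix $h\in\Phi$, at a vertex $y$, and fix $j<\ell$. Follow the cycle through $h$ by successive exposures. It has length $j$ only if the $j$th exposure lands on the mate of $h$. By Lemma~\ref{lem:expose}, this has probability at most $\kappa/n$. So the expected number of short cycles is $O(\kappa\log n)$.

Fix a vertex $z$ other than $y$ and its partner in $\Lambda$. If $z$ is on the same cycle, then an earlier exposure lands on a half-edge at $z$ or on the mate of one. If $z$ is on another short cycle, then that cycle closes within $\ell$ further exposures. So the probability that the cycle through $h$ has length $j$ and $z$ is on a short cycle is $O((\kappa/n)(\kappa\ell/n))$.

A cycle of length $j$ without the required edge has at least $j$ half-edges at vertices which are not good. The expected number of such cycles is therefore at most
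\[
\sum_{j<\ell}\frac1j\cdot O\Big(\sqrt n\cdot\frac\kappa n+n\cdot\frac{\kappa^2\ell}{n^2}\Big)=o(1).\qedhere
\]
\end{proof}

Condition on the list of short cycles, and assume that Claim~\ref{cl:roots} holds. In each short cycle choose an $F$-edge with both ends good, and call it the \emph{root edge}. Deleting the root edges turns these cycles into paths. The ends of the root edges are our first \emph{endpoints}.

A \emph{rotation} at an endpoint $y$ adds an edge $yz\in N$ and deletes an edge $zy'\in F$. We call $z$ the \emph{pivot} and $y'$ the new endpoint. Either $F$-edge at $z$ may be deleted. This can close a cycle, but we will show that the cycles closed by our chosen rotations are long.

To \emph{process} a pivot is to expose all its $F$-edges. Their other ends are new endpoints, and the $N$-neighbours of these form the next generation of pivots. An endpoint is \emph{spoiled} in any of the following cases:
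\begin{itemize}
\item it is bad;
\item it is within distance $4$ of a short cycle;
\item it is within distance $4$ of another endpoint, created either earlier or later.
\end{itemize}
Two exposures which land at the same vertex count as two endpoints. The ends of root edges are an exception to these rules: they are spoiled only if an exposure creates an endpoint within distance $4$ of them. Note that the $F$-edges at the pivots of an unspoiled endpoint are unexposed until we expose them from that endpoint.

\begin{claim}\label{cl:branch}
There is a constant $b$ such that processing $b$ generations from one pivot yields at least two pivots, unless some endpoint is spoiled.
\end{claim}

\begin{proof}
Every pivot has an $F$-edge and every endpoint has an $N$-edge, so the generations do not shrink. Suppose that they all have size one. Then every pivot processed has $f=1$, and every new endpoint has exactly one $N$-edge.

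Let $g\in N$, $e\in F$ and $g'\in N$ be consecutive edges, meeting at a pivot $z$ and an endpoint $y$. The equations for $x$ at $z$ and $y$ give
\[
x(g)\le1-x(e)\qquad\text{and}\qquad x(g')=\sum_{e'\in F,\ e'\ni y}(1-x(e'))\ge1-x(e).
\]
If $z$ or $y$ has degree at least three, the corresponding inequality has slack at least $\alpha$. So $x$ never decreases along the $N$-edges, and by \eqref{eq:branch} it increases by at least $\alpha$ at bounded intervals. As $x<1$, this can last for only a bounded number of generations.
\end{proof}

\subsection{Rotating the two ends}

Let $m$ be a power of $2$ with $n^{1-\delta/2}\le m<2n^{1-\delta/2}$. We deal with the short cycles one at a time. For each end $y$ of the root edge, we fill a complete binary tree with $m$ leaves with pivots, as follows.

The top node holds an $N$-neighbour of $y$. We treat the non-leaf nodes in order of depth. To treat a node, we process $b$ generations from its pivot and give two of the resulting pivots to its children. The endpoints created in this way \emph{belong} to the node. A node \emph{dies} as soon as $y$, or an endpoint belonging to the node or to one of its ancestors, is spoiled. We do no further work on dead nodes.

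Once both trees are filled, we make at most $m$ trials to join them, described below. Each trial uses $O(1)$ exposures. So the whole procedure, over all short cycles, uses $O(\kappa^2m)=o(n_0)$ exposures, and Lemma~\ref{lem:expose} applies throughout.

A given endpoint is spoiled on creation with probability $O(\kappa^3m/n)$, since $O(\kappa^2m)$ landing places would cause this. It is spoiled later with probability $O(\kappa^3m/n)$, since each later exposure does so with probability $O(\kappa/n)$. Thus a given leaf dies with probability $O(\kappa^3n^{-\delta/2}\log n)$. There are at most $2\kappa^2$ trees. By Markov's inequality, a.a.s.\ none of them loses more than $m/\log n$ leaves while it is in use. We abandon the procedure if one does.

We now describe the trials. The \emph{type} of a half-edge is the edge of $K$ below it, directed away from its vertex. Write $a\to a'$ if a non-backtracking walk in $K$ leads from the directed edge $a$ to the directed edge $a'$ in an even number of steps. The non-backtracking random walk on directed edges is doubly stochastic, and so is its square. Hence the relation $\to$ is symmetric.

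Let $a_0$ be the edge below the root edge, directed towards the end used for the first tree. A bar denotes reversal. Every $F$-half-edge at a pivot of the first tree has a type $a$ with $a_0\to a$. In the second tree, every such type $c$ satisfies $\bar a_0\to c$, and so $\bar c\to a_0$. By symmetry, $a\to\bar c$.

Choose one $F$-half-edge at each living leaf of the second tree, and let $c$ be their most common type. Let $T$ consist of those of type $c$ whose leaves are still alive. Then $|T|=\Omega(m)$ throughout the trials.

A trial starts at an unused living leaf of the first tree, with an $F$-half-edge of some type $a$. Fix a walk from $a$ to $\bar c$ with at most $2|E(K)|$ double steps. For a double step from $uv$ to $wt$, expose the current half-edge. We require it to land at a vertex $y$ as in (R1) which is not spoiled on creation. We then continue from the corresponding pivot $z$, with its half-edge of type $wt$. There are at least $n_0/2$ suitable landing places, so this step succeeds with probability at least $\kappa^{-2}$.

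On reaching type $\bar c$, we expose the current half-edge and require its partner to lie in $T$. This has probability at least $\kappa^{-2}n^{-\delta/2}$. If it happens, the trial is \emph{successful}, and its last landing vertex is not counted as an endpoint.

Each trial is therefore successful with conditional probability at least $\kappa^{-4|E(K)|-2}n^{-\delta/2}\ge n^{-\delta}$. At least $m/2$ trials are available. So a.a.s.\ we get a successful trial for every short cycle, and we stop the trials for that cycle at the first one.

A successful trial, together with the two sequences of rotations leading to it and the root edge, forms a cycle which alternates between $F$ and $N$ and has $O(\log n)$ edges. Consider the endpoints which belong to the nodes and trials used in these alternating cycles, including the ends of the root edges. There are $O(\kappa^2\log n)$ of them, and each is unspoiled when its alternating cycle is found. The probability that one is spoiled afterwards is $O(\kappa^5n^{-\delta/2}\log n)=o(1)$. We assume that this does not happen. Then the alternating cycles are vertex-disjoint and contain no forbidden edge.

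\subsection{Proof of Lemma~\ref{lem:sound}}

Call the $F$-edges of the alternating cycles, other than the root edges, \emph{broken}. Let $t=O(\kappa^2\log n)$ be their number. They all lie on long cycles.

\begin{claim}\label{cl:far}
A.a.s.\ every arc of $F\cup\Lambda$ between two distinct broken edges has length at least $\ell$.
\end{claim}

\begin{proof}
Consider the graph formed by $\Lambda$ and the exposed edges. We first check that no component of it contains two broken edges.

Outside the short cycles, each end of an exposed edge is an endpoint or a pivot of one. Let $y$ be an unspoiled endpoint created by an exposure. It is at distance more than $4$ from all other endpoints and from the short cycles. So the only exposed edges meeting its ball of radius $2$ are the edge which created it and the edges exposed at its pivots. As this ball is a tree, no two of $y$ and its pivots are paired by $\Lambda$. The pivots of the ends of root edges are isolated from other exposed edges in the same way, since these ends are good.

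Hence the component of a broken edge $zy$, with pivot $z$, contains no $F$-edges other than those at $z$. Here we use that if the second edge at $z$ was exposed, then its endpoint belongs to the same node and is also unspoiled. Similarly, the last edge of a successful trial is the only $F$-edge in its component. Each pivot lies on only one broken edge, so the assertion follows.

Now follow $F\cup\Lambda$ for $\ell$ edges in both directions from each broken edge, exposing edges as needed. This takes at most $2t\ell=o(n_0)$ exposures. If the claim fails, one of these exposures lands on an end of another component containing a broken edge. There are at most $2t$ such ends at any time. So the probability of failure is at most $4t^2\ell\kappa/n=o(1)$.
\end{proof}

Let $F'$ be the symmetric difference of $F$ and the alternating cycles. It is an $f$-factor with no forbidden edge. It has lost only $O(\kappa^2\log n)$ passages.

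Every cycle of $F'\cup\Lambda$ is either a long cycle of $F\cup\Lambda$ or contains an added edge. One end of an added edge is a pivot. From there the cycle follows an arc of a long cycle until it reaches a broken edge. By Claim~\ref{cl:far}, this arc has length at least $\ell-1$, even if its cycle has only one broken edge. Together with the added edge, the new cycle is long. So $F'$ is sound. \qed

\section{Linking the long cycles}\label{sec:link}

We can now merge the long cycles and finish the proof of Theorem~\ref{thm:link}.

\begin{proof}[Proof of Theorem~\ref{thm:link}]
If $F$ is sound, then $F\cup\Lambda$ has at most $k_0=\lfloor|V(K)|n/\ell\rfloor=O(n^\delta)$ cycles. For a set $P$ of half-edges, let $\varphi(G,P)$ be the least number of cycles of $F\cup\Lambda$, over all sound $f$-factors $F$ of $G$ disjoint from $P$. If there is no such factor, set $\varphi(G,P)=k_0+1$. Let $\theta=n^{1-2\delta}$.

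\begin{claim}\label{cl:heavy}
If $F$ is sound and $F\cup\Lambda$ has at least two cycles, then there is an edge of $K$ above which two different cycles each have at least $\theta$ edges.
\end{claim}

\begin{proof}
Call a cycle \emph{heavy} for $e\in E(K)$ if it has at least $\theta$ edges above $e$. Every cycle is long, so it is heavy for some edge. If $e$ and $e'$ are linked, then some cycle contains at least $n_0/(2k_0)\ge2\theta$ passages between them, and so is heavy for both.

Suppose that no edge has two heavy cycles. By \eqref{eq:linked}, the same cycle is heavy for every edge. Then no other cycle is heavy for any edge, which is a contradiction.
\end{proof}

Fix $P$, and suppose that $2\le\varphi(G,P)\le k_0$. Choose a factor $F$ attaining this value. By Claim~\ref{cl:heavy}, there are at least $\theta^2$ ways to choose edges $e_1$ and $e_2$ on different cycles and above the same edge of $K$.

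Switch $e_1$ and $e_2$ to obtain $G'$, and let $h,h'$ be the half-edges of $e_1$. The switch merges two cycles and changes no passage. So $\varphi(G',P)<\varphi(G,P)$. On the other hand, a factor of $G'$ which avoids $h$ and $h'$ uses neither new edge, so it is a factor of $G$. Therefore
\[
\varphi(G',P\cup\{h,h'\})\ge\varphi(G,P)>\varphi(G',P).
\]
The triple $(G',h,h')$ determines $G$, $e_1$ and $e_2$.

Let $\varphi_t=\varphi(G,\{q_1,\dots,q_t\})$, which is non-decreasing in $t$. All lifts are equally likely, and there are $O(n^2)$ choices for $(q_{t+1},q_{t+2})$. So the injection above gives
\[
\PP(2\le\varphi_t\le k_0)\le O(n^2/\theta^2)\,\PP(\varphi_{t+2}>\varphi_t)\le O(n^{4\delta})\,\EE(\varphi_{t+2}-\varphi_t).
\]
Sum this over even $t<S$. The right sides add up to $O(n^{4\delta}k_0)=O(n^{5\delta})$. Hence, for some $t$, we have $\PP(2\le\varphi_t\le k_0)=O(n^{5\delta}/S)=o(1)$.

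By Lemma~\ref{lem:sound}, a.a.s.\ $\varphi_t\le\varphi_S\le k_0$. So a.a.s.\ $\varphi_0=\varphi_t=1$, as required.
\end{proof}

\section{Proofs of Theorems~\ref{thm:main} and~\ref{thm:counter}}

We begin with two observations. First, by averaging, there is a fractional $2$-factor with weight in $(0,1)$ on every free edge. So each vertex $v$ of a free component has $f(v)\in\{1,2\}$ and lies on more than $f(v)$ free edges. In particular, $f=1$ on every free component which is a cycle. We call these components \emph{free cycles}.

Second, a $2$-factor of a lift gives a fractional $2$-factor of $H$, by recording the proportion of edges used above each edge. So it contains all edges above forced edges and none above null edges. It also induces a perfect matching on the lift of each free cycle. This lift is a union of cycles, corresponding to the cycles of a uniformly random permutation of $[n]$.

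\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Sufficiency.} Let $\mu$ be the union of the matchings in (b), and let $K$ be the union of the free components which are not cycles. The forced edges and $\mu$ form a linear forest $\mathcal P$. Its interior vertices are the vertices outside $K$, and its ends are the vertices of $K$ with $f=1$. In particular $K$ is non-empty, and $(K,f)$ is flexible.

Expose the lifts of the free cycles, and let $s=n/\log\log n$. The number of cycles of a random permutation with length in $[2n/\log n,s]$ has mean tending to infinity and variance at most its mean. So a.a.s.\ we can choose, above each free cycle, a \emph{special} cycle with between $2n/\log n$ and $s$ vertices in each fibre.

On the special cycles take the edges which are not above $\mu$, and call them \emph{flipped}. On all other cycles above free cycles take the edges above $\mu$. Add all edges above forced edges, and call the resulting graph $\mathcal L$. Ports have degree one in $\mathcal L$, and vertices not above $K$ have degree two.

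We claim that a.a.s.\ $\mathcal L$ has no cycle. Any cycle contains a flipped edge, as $\mathcal P$ is a forest. Consecutive flipped edges on it are joined by a path of bounded length, which starts and ends with an edge above a forced edge. Expose these paths in turn. For a given sequence of $j=O(s)$ oriented flipped edges, each path arrives at the required vertex with conditional probability $O(1/n)$. So the expected number of cycles is at most $\sum_{j\ge1}(O(s/n))^j=o(1)$.

Thus $\mathcal L$ is a linear forest whose paths define a pairing $\Lambda$ of the ports. We check that $\Lambda$ is a.a.s.\ connecting. Every path of $\mathcal P$ has $n-O(s)$ lifts which avoid the special cycles. These join the components of $K$ containing its two ends.

Now let $vw\notin\mu$ be an edge of a free cycle, and follow $\mathcal L$ in both directions from a flipped edge above $vw$. With probability $1-O(s/n)$ we meet no special cycle again. We then arrive above an end of the path of $\mathcal P$ through $v$, and above an end of the path through $w$, and these two ends depend only on $vw$. By Markov's inequality, a.a.s.\ at least $n/\log n$ pairs of $\Lambda$ arise in this way. By (a), these connections join all components of $K$.

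The pairing $\Lambda$ is independent of the lift of $K$. So Theorem~\ref{thm:link} a.a.s.\ gives an $f$-factor $F$ of this lift such that $F\cup\mathcal L$ is a Hamilton cycle.

\medskip\noindent\emph{Necessity.} If (a) fails, no lift is Hamiltonian, by the second observation. So assume that (a) holds and (b) fails.

If some free cycle is odd, its lift has a perfect matching only if all cycles of a random permutation are even. This has probability $o(1)$. If there is no free cycle, then the forced edges contain a cycle. By (a), this cycle consists of all edges which are not null, and the lift is Hamiltonian with probability $1/n$.

It remains to treat the case in which there are free cycles and all of them are even. For each choice $\mu$ of perfect matchings, fix a cycle $Z_\mu$ in the union of $\mu$ and the forced edges. With probability bounded away from $0$, each free cycle has a \emph{giant} cycle above it, containing more than half of each of its fibres.

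If all the giant cycles exist, let $X$ count the families of vertex-disjoint cycles $(\widetilde Z_\mu)_\mu$ with the following two properties. Each $\widetilde Z_\mu$ projects bijectively onto $Z_\mu$, and all its edges above free cycles lie on giant cycles. Otherwise let $X=0$.

Suppose that $Z_\mu$ has $a$ edges of $\mu$ and $b$ forced edges. Then it has $b-a$ vertices not covered by its $\mu$-edges. So, given the giant cycles, there are $\Omega(n^b)$ ways to position $\widetilde Z_\mu$, disjointly from the others. The $b$ further edges which it needs are present with probability at least $n^{-b}$, and these bounds multiply over $\mu$. Hence $\EE X=\Omega(1)$.

Also, $X$ is at most a fixed power of the number of cycles of length at most $|V(H)|$ in the lift. All moments of this number are bounded, since a union of cycles has at least as many edges as vertices. So $\EE X^2=O(1)$, and $\PP(X>0)=\Omega(1)$.

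Finally, suppose that $X>0$. Any $2$-factor induces a perfect matching on each giant cycle, and these matchings lie above some choice $\mu$. The $2$-factor then contains $\widetilde Z_\mu$, so it is not a Hamilton cycle.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
Take a hexagon $c_0c_1\dots c_5$. Add a vertex $w$ adjacent to $c_0$ and $c_1$, and a vertex $w'$ adjacent to $c_3$ and $c_4$. Add a set $T$ of $s+1$ new vertices, choose two of them, $a$ and $a'$, and add the edges $ac_2$ and $a'c_5$. Finally, add an independent set $I$ of $s$ vertices, joined to all other vertices. The resulting graph $H$ is connected and has minimum degree $s$.

In any fractional $2$-factor, the edges at $T$ have total weight $2s+2$. Those going to $I$ carry at most $2s$. So $ac_2$ and $a'c_5$ are forced, and all edges from $I$ to vertices outside $T$ are null. It follows that the remaining two edges at each of $w$ and $w'$ are forced.

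Let $K$ be the complete bipartite graph between $I$ and $T$. Give its edges at $a$ and $a'$ weight $1/s$, its other edges weight $2/s$, and the edges of the hexagon weight $1/2$. With the forced edges, this is a fractional $2$-factor. So the free components are $K$ and the hexagon, and every $n$ is admissible.

Let $A$ and $B$ be the perfect matchings of the hexagon containing $c_0c_1$ and $c_3c_4$ respectively. Each forms a triangle with the forced edges. So (b) fails, and Theorem~\ref{thm:main} gives the upper bound.

For the lower bound, expose the lift of the hexagon. With probability $\log(4/3)+o(1)$, it has a cycle $Z$ with $j$ vertices in each fibre, for some $n/2<j\le2n/3$. Take the edges above $A$ on $Z$, and the edges above $B$ on the other cycles. Together with the edges above forced edges, these form a graph $\mathcal L$.

A cycle of $\mathcal L$ cannot pass through a vertex above $c_2$ or $c_5$, because such a vertex is adjacent in $\mathcal L$ to a port. So any cycle lies above one of the two triangles. The lift of $c_0c_1w$ defines a uniformly random permutation of the $n$ edges above $c_0c_1$. It gives no cycle in $\mathcal L$ precisely when every cycle of this permutation contains an edge outside $Z$. Similarly, the lift of $c_3c_4w'$ gives no cycle precis-ely when every cycle of an independent permutation contains an edge of $Z$.

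The probability that every cycle of a random permutation of $[n]$ meets a given set of size $i$ is $i/n$. So $\mathcal L$ is a linear forest with conditional probability $(1-j/n)(j/n)\ge2/9$. In that case it defines a pairing of the ports, which is connecting because $K$ is connected. By Theorem~\ref{thm:link}, the lift is Hamiltonian with probability at least $\frac29\log\frac43-o(1)>\frac1{20}$.
\end{proof}

\section{Concluding remarks}

Theorem~\ref{thm:main} decides when the probability of Hamiltonicity tends to $1$, but not always when it tends to $0$. The case left open is that in which (a) holds, (b) fails, and there are free cycles, all of them even. We do not know whether the probability always converges in this case.

The situation seems most delicate when every free component is an even cycle, as for $2$-regular digraphs. A typical lift then has only polynomially many $2$-factors, and there is no flexible part to act as a linking structure.

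The argument of Section~\ref{sec:link} compares different lifts, so it does not show how to find the Hamilton cycle. It would be interesting to have a polynomial time algorithm which a.a.s.\ succeeds whenever (a) and (b) hold.

\end{document}
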